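\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\begin{center}
{\LARGE\bf A short proof that the largest Hodge loci through the Fermat variety come from linear cycles\par}
\vspace{.2in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short proof of a theorem of Villaflor Loyola. On the Fermat variety of even dimension and degree $d\neq 1,2,3,4,6$, the non-trivial Hodge cycles whose Hodge locus has the largest Zariski tangent space come from linear subvarieties, and so does the largest component of the Hodge locus through the Fermat point. No integral and no cycle class is computed. We divide the periods of the given Hodge cycle by those of a linear cycle. The quotients form geometric progressions, and one Galois conjugation shows that their ratios are $d$-th roots of unity.
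\end{abstract}

\section{Introduction}
\label{intro}

Fix an even number $n\ge 2$, and let $T$ be the space of forms of degree $d$ which define smooth hypersurfaces $X_t\subseteq\PP^{n+1}$. A \textit{Hodge cycle} on $X_t$ is a class $\lambda\in H^n(X_t,\Q)$ of type $(\frac n2,\frac n2)$. It is \textit{non-trivial} if $\lambda_\prim\neq0$. Its \textit{local Hodge locus} $V_\lambda$ is the germ at $t$ of the analytic subscheme of $T$ on which the flat transport of $\lambda$ keeps this type, and it depends only on the line $\Q\lambda_\prim$. The parameters $t$ for which $X_t$ has a non-trivial Hodge cycle form the \textit{Hodge locus} $\HL_{n,d}$. By \cite{CDK} this is a countable union of irreducible closed algebraic subvarieties, its \textit{components}, and each analytic branch of a component is an irreducible component of some $V_\lambda$ with $\lambda$ non-trivial.

We use the word \textit{plane} for a linear subvariety of $\PP^{n+1}$ of dimension $\frac n2$. Planes depend on $(\frac n2+1)^2$ parameters, and containing a given one imposes $\binom{n/2+d}{d}$ linear conditions on a form. Projecting the incidence variety to $T$, we see that
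$$
\Sigma_\lin:=\{t\in T: X_t\text{ contains a plane}\}
$$
is closed and irreducible, of codimension at least
$$
c:=\binom{\frac n2+d}{d}-\Big(\frac n2+1\Big)^2 .
$$

For surfaces of degree $d\ge5$, Green \cite{Gre88,Gre89} and Voisin \cite{Voi88} showed that every component has codimension at least $c=d-3$, with equality only for $\Sigma_\lin$. Otwinowska \cite{Otw02} obtained the same conclusion in any dimension when $d\gg n$. Movasati \cite{Mov17} studied the point $0\in T$ given by the Fermat variety
$$
X_0=\{z_0^d+\cdots+z_{n+1}^d=0\}.
$$
There he proved that $\codim T_0V_\lambda\ge c$ whenever $d\ge 2+\frac4n$, and he conjectured that only classes of planes give equality \cite[Conjecture 18.8]{Mov21}. The answer, which we reprove here, is due to Villaflor Loyola.

\begin{thm}[{\cite[Theorem 1.1]{Vil}}]
\label{main}
Let $n\ge2$ be even and $d\neq1,2,3,4,6$.
\begin{itemize}
\item[(i)] A Hodge cycle $\lambda$ on $X_0$ satisfies $\codim T_0V_\lambda=c$ if and only if $\lambda_\prim=a[\Lambda]_\prim$ for a plane $\Lambda\subseteq X_0$ and some $a\in\Q^\times$. For all other non-trivial Hodge cycles the codimension is larger.
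\item[(ii)] A component $\Sigma$ of $\HL_{n,d}$ containing $0$ satisfies $\codim\Sigma\ge c$, with equality if and only if $\Sigma=\Sigma_\lin$.
\end{itemize}
\end{thm}

Part (i) is an arithmetic statement. Duque Franco and Villaflor Loyola showed that it fails for $d=3,4,6$, although (ii) survives as long as $d\ge2+\frac6n$ \cite{DV1}. They also showed that its analogue fails on suitable hypersurfaces of every degree $d\ge 2+\frac4n$ \cite{DV2}. So it cannot follow from general results on Hilbert functions alone, such as the recently announced proof of the Eisenbud--Green--Harris conjecture \cite{EGH}.

The space $T_0V_\lambda$ is the degree $d$ part of a Gorenstein ideal $J^\lambda$, defined in \S\ref{secAG} by the periods of $\lambda$. When it has codimension $c$, a count of monomials shows that $J^\lambda$ contains the ideal $I(\Lambda)$ of a plane. The difficulty is to place this plane inside $X_0$.

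\begin{thm}[{\cite[Theorem 1.2]{Vil}}]
\label{core}
Let $n\ge2$ be even, $d\neq1,2,3,4,6$, and let $\lambda$ be a non-trivial Hodge cycle on $X_0$. Every plane $\Lambda\subseteq\PP^{n+1}$ with $I(\Lambda)\subseteq J^\lambda$ lies in $X_0$.
\end{thm}

The proof in \cite{Vil} uses Macaulay's theorem and a Gr\"obner basis to find a polynomial representing $\lambda$. It then intersects $\lambda$ with a family of planes of $X_0$, by means of the cycle class and intersection formulas of \cite{VilP}, and extracts a rational cross-ratio of roots of unity from the result. The later analysis in \cite{DV1} starts from the same polynomial and integrates over vanishing cycles in terms of the Gamma function.

Our proof needs none of this. We write $\Lambda=\{x_j=a_jy_j\}$ and compare $\lambda$ with the class of a single plane $\{x_j=\xi y_j\}\subseteq X_0$, where $\xi^d=-1$. The quotients of their periods form, for each $j$, a geometric progression of ratio $b=a_j/\xi$ indexed by $1,\ldots,d-1$. Galois conjugation multiplies the indices by a unit $u$ modulo $d$. If $u\neq\pm1$, some steps of length $1$ become steps of length $u$, while others wrap around and become steps of length $u-d$. Hence $b^d=1$, which is the theorem.

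The action of the Galois group on the eigenspaces of the cohomology of $X_0$ is classical, see \cite{Shi} and \cite[\S7]{Del}. The closest precedent for our comparison is \cite[\S3]{DV1}, where the explicit class of a plane is used to compute this action on residue forms. What we add is the wrap-around argument, and the observation that after taking quotients no explicit class is required. The reduction of Theorem \ref{main} to Theorem \ref{core} is a condensed form of arguments of Movasati \cite{Mov17}, Dan \cite{Dan} and Villaflor Loyola \cite{Vil}. We prove it in full, so that the only result quoted in the proofs is the textbook Theorem \ref{griffiths}. The second bound of \cite[Theorem 1.3]{Vil} is a separate result, which we do not discuss.

We introduce $J^\lambda$ in \S\ref{secAG} and count monomials in \S\ref{secmon}. Theorem \ref{main} is deduced from Theorem \ref{core} in \S\ref{secred}, and Theorem \ref{core} is proved in \S\ref{seccore}. In \S\ref{secfinal}, on which nothing else depends, we also give a short proof of part (ii) for $d=3,4,6$.

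\section{Periods of a Hodge cycle and their Gorenstein algebra}
\label{secAG}

This section collects the Hodge theory that we use. Put
$$
S:=\C[z_0,\ldots,z_{n+1}],\qquad m:=\frac n2+1,\qquad \sigma:=m(d-2).
$$
Our standing assumption is $d<\sigma$, that is, $d\ge2+\frac6n$. It holds for all $d\ge5$. We write $J^F$ for the ideal of partial derivatives of a form $F$, a dot for the intersection pairing, and $\Omega:=\sum_i(-1)^iz_i\,dz_0\wedge\cdots\widehat{dz_i}\cdots\wedge dz_{n+1}$.

\begin{thm}[{\cite{Gri,CGGH}, see \cite[Lemma 5.16 and Chapter 6]{Voi03}}]
\label{griffiths}
Let $X_t=\{F=0\}$ with $t\in T$.
\begin{itemize}
\item[(a)] For $0\le q\le n$, sending $P$ to the $(n-q,q)$ part of $\res(P\Omega/F^{q+1})$ gives an isomorphism $(S/J^F)_{(q+1)d-n-2}\simeq H^{n-q,q}(X_t)_\prim$. For $q=\frac n2$ we denote the image of $P\in S_\sigma$ by $\omega_P$.
\item[(b)] For every Hodge cycle $\lambda$ on $X_t$,
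$$
T_tV_\lambda=\{P\in S_d:\ \lambda\cdot\omega_{PQ}=0\text{ for all }Q\in S_{\sigma-d}\}.
$$
\end{itemize}
\end{thm}

The next definition goes back to \cite{Voi89,Otw03}.

\begin{dfn}
The \textit{periods} of a Hodge cycle $\lambda$ are the numbers $p_\lambda(P):=\lambda\cdot\omega_P$, for $P\in S_\sigma$. We let $J^\lambda$ be the ideal with graded pieces
$$
J^\lambda_k:=\{P\in S_k:\ p_\lambda(PQ)=0\text{ for all }Q\in S_{\sigma-k}\},
$$
and we put $R^\lambda:=S/J^\lambda$.
\end{dfn}

The intersection pairing is non-degenerate on $H^{\frac n2,\frac n2}(X_t)_\prim$, so $p_\lambda$ determines $\lambda_\prim$. Moreover
\begin{equation}
\label{basic}
J^F\subseteq J^\lambda,\qquad T_tV_\lambda=J^\lambda_d,\qquad \dim R^\lambda_k=\dim R^\lambda_{\sigma-k}.
\end{equation}
The first two assertions come from Theorem \ref{griffiths}. In the third, both sides are the rank of the pairing $p_\lambda(PQ)$ on $S_k\times S_{\sigma-k}$.

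From now on $F$ is the Fermat polynomial, so $J^F=\langle z_0^{d-1},\ldots,z_{n+1}^{d-1}\rangle$, and $\lambda$ is a non-trivial Hodge cycle on $X_0$. We will often rename the $2m$ variables, in a suitable order, as $x_1,\ldots,x_m,y_1,\ldots,y_m$. We then put
$$
B:=\C[y_1,\ldots,y_m]/\langle y_1^{d-1},\ldots,y_m^{d-1}\rangle,\qquad M:=(y_1\cdots y_m)^{d-2}.
$$
The divisors of $M$ are a basis of $B$. In degree $d$ they are all the monomials in the $y_j$ except the $m^2$ products $y_i^{d-1}y_j$. Thus
\begin{equation}
\label{dimB}
\dim B_d=c,\qquad \dim B_{\sigma-1}=m,\qquad B_\sigma=\C M .
\end{equation}

\begin{prop}
\label{rigid}
Let $\Lambda$ be a plane with $I(\Lambda)\subseteq J^\lambda$. Name the variables so that $y_1,\ldots,y_m$ are coordinates on $\Lambda$. Then
$$
p_\lambda(M)\neq0,\qquad B\simeq R^\lambda,\qquad J^\lambda=I(\Lambda)+J^F,
$$
and $\Lambda$ determines $\lambda_\prim$ up to a factor in $\Q^\times$.
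\end{prop}

\begin{proof}
The algebra $B=S/(I(\Lambda)+\langle y_1^{d-1},\ldots,y_m^{d-1}\rangle)$ surjects onto $R^\lambda$, and $p_\lambda\neq0$ factors through the line $B_\sigma=\C M$. So $p_\lambda(M)\neq0$, and $\Lambda$ determines $p_\lambda$, hence $\lambda_\prim$, up to a scalar. A scalar relating two non-zero rational classes is rational. Every non-zero ideal of $B$ contains $M$, so $B\to R^\lambda$ is injective, and the description of $J^\lambda$ follows.
\end{proof}

\section{Counting the divisors of a monomial}
\label{secmon}

We need one combinatorial fact. It is taken from \cite[Proposition 3.3]{Vil}, which builds on \cite{Mov17}. We use the same exchange of exponents, and read off its effect from a generating function.

\begin{prop}
\label{count}
A monomial $z^\alpha$ of degree $\sigma$ with all exponents at most $d-2$ has at least $c$ monomial divisors of degree $d$. If it has exactly $c$, then $z^\alpha=M$ for some naming of the variables.
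\end{prop}

\begin{proof}
Put $e:=d-2$ and $[a]:=1+q+\cdots+q^a$. We are counting the coefficient of $q^d$ in $\prod_i[\alpha_i]$. If all exponents are $0$ or $e$, then $z^\alpha$ has the form $M$ and the count is $c$. Otherwise, since their sum is $me$, two of the exponents satisfy $0<a\le b<e$. As
$$
[a][b]-[a-1][b+1]=q^a+q^{a+1}+\cdots+q^b,
$$
replacing $(a,b)$ by $(a-1,b+1)$ does not increase the count. It increases $\sum_i\alpha_i^2$, so finitely many replacements lead to a monomial of the form $M$. The last one is $(1,e-1)\mapsto(0,e)$, and it subtracts $(q+\cdots+q^{e-1})[e]^{m-1}$. All of $q,\ldots,q^{\sigma-1}$ occur in this polynomial, and $d<\sigma$, so the original count was larger than $c$.
\end{proof}

\section{Reduction of Theorem \ref{main} to Theorem \ref{core}}
\label{secred}

The reduction has two ingredients. The first is Movasati's bound, with the information on equality found in \cite[Proposition 4.1]{Vil}.

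\begin{prop}
\label{bound}
We have $\codim T_0V_\lambda=\dim R^\lambda_d\ge c$. If equality holds, then $I(\Lambda)\subseteq J^\lambda$ for some plane $\Lambda\subseteq\PP^{n+1}$.
\end{prop}

\begin{proof}
Let $z^\alpha$ be the lexicographically smallest monomial of degree $\sigma$ with $p_\lambda(z^\alpha)\neq0$. Its exponents are at most $d-2$, because $J^F\subseteq J^\lambda$. Its divisors of degree $d$ are linearly independent in $R^\lambda$. Indeed, if $P$ is a non-zero combination of them with largest monomial $z^\beta$, then $z^{\alpha-\beta}P$ has largest monomial $z^\alpha$, so $p_\lambda(z^{\alpha-\beta}P)\neq0$. The bound now follows from Proposition \ref{count}.

Suppose that equality holds. Then we may take $z^\alpha=M$, and $R^\lambda_d=Y_d$, where $Y\subseteq R^\lambda$ is the image of $B$. The equality $R^\lambda_k=Y_k$ passes from each $k\ge d$ to $k+1$, since
$$
R^\lambda_{k+1}=R^\lambda_1Y_{k-1}Y_1\subseteq R^\lambda_kY_1=Y_{k+1}.
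$$
By \eqref{basic} and \eqref{dimB} we get $\dim R^\lambda_1=\dim R^\lambda_{\sigma-1}=\dim Y_{\sigma-1}\le m$. So $J^\lambda$ contains $m$ independent linear forms.
\end{proof}

The second ingredient describes the Hodge locus of a plane by deforming it, as is done for complete intersections in \cite{Dan}.

\begin{prop}
\label{planes}
Let $\Lambda\subseteq X_0$ be a plane and $\delta:=[\Lambda]$. Then $\delta$ is non-trivial, $I(\Lambda)\subseteq J^\delta$, and $V_\delta$ is a smooth germ of codimension $c$ contained in $\Sigma_\lin$.
\end{prop}

\begin{proof}
Let $h$ be the hyperplane class. If $\delta_\prim=0$, then $\delta=\frac1dh^{n/2}$ and $\delta\cdot\delta=\frac1d$, which is not an integer. So $\delta$ is non-trivial.

Consider the map $\mathrm{GL}_{n+2}(\C)\times I(\Lambda)_d\to S_d$ given by $(g,G)\mapsto G\circ g$. As $G\circ g$ vanishes on $g^{-1}\Lambda$, it sends the germ at $(1,F)$ into $V_\delta\cap\Sigma_\lin$. Its differential at that point has image $(I(\Lambda)+J^F)_d$. Hence $V_\delta\cap\Sigma_\lin$ contains a smooth germ $W$ with this tangent space.

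In particular $I(\Lambda)_d\subseteq T_0V_\delta=J^\delta_d$. Then $p_\delta$ vanishes on $I(\Lambda)_dS_{\sigma-d}=I(\Lambda)_\sigma$, which means that $I(\Lambda)\subseteq J^\delta$. By Proposition \ref{rigid}, $T_0V_\delta=T_0W$ and this space has codimension $\dim B_d=c$. Since $W\subseteq V_\delta$ is smooth, we conclude that $V_\delta=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{core}]
(i) Proposition \ref{planes} shows that classes of planes are non-trivial and give codimension $c$. A trivial Hodge cycle gives codimension $0<c$, so let $\lambda$ be non-trivial. By Proposition \ref{bound} the codimension is at least $c$, and if it equals $c$ then $I(\Lambda)\subseteq J^\lambda$ for some plane $\Lambda$. Theorem \ref{core} gives $\Lambda\subseteq X_0$, and then $I(\Lambda)\subseteq J^{[\Lambda]}$ by Proposition \ref{planes}. Therefore $\lambda_\prim\in\Q^\times[\Lambda]_\prim$ by Proposition \ref{rigid}.

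(ii) Since $X_0$ contains planes, Proposition \ref{planes} shows that the codimension of $\Sigma_\lin$ is exactly $c$. Given $\Sigma$, choose a non-trivial $\lambda$ such that $V_\lambda$ contains a branch of $\Sigma$ at $0$. Then
$$
\codim\Sigma\ge\codim V_\lambda\ge\codim T_0V_\lambda\ge c.
$$
If $\codim\Sigma=c$, then (i) gives $V_\lambda=V_{[\Lambda]}\subseteq\Sigma_\lin$. So $\Sigma\subseteq\Sigma_\lin$, and these irreducible varieties of the same dimension coincide.
\end{proof}

\section{Proof of Theorem \ref{core}}
\label{seccore}

We now use the rationality of $\lambda$ to constrain the plane $\Lambda$. For $k\in\{1,\ldots,d-1\}^m$ consider the monomial of degree $\sigma$
$$
M_k:=\prod_{j=1}^m x_j^{k_j-1}y_j^{d-k_j-1}.
$$
Thus $M_{(1,\ldots,1)}=M$. We write $\overline{s}\in\{0,\ldots,d-1\}$ for the residue of an integer $s$ modulo $d$, and apply this entrywise to vectors. Let $\zeta_d:=e^{2\pi i/d}$.

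\begin{prop}
\label{galois}
Let $\tau$ be a field automorphism of $\C$, with $\tau(\zeta_d)=\zeta_d^u$. For each $k$ there is $\gamma_k\in\C^\times$ such that all Hodge cycles $\eta$ on $X_0$ satisfy
$$
\tau\big(p_\eta(M_k)\big)=\gamma_k\,p_\eta(M_{\overline{uk}}).
$$
\end{prop}

\begin{proof}
The group $\mu_d^{n+2}$ acts diagonally on $X_0$. By Theorem \ref{griffiths}(a), the primitive cohomology has a basis given by monomials $z^\alpha$ with $0\le\alpha_i\le d-2$, and $g^*$ multiplies the class of $z^\alpha$ by $\prod_ig_i^{\alpha_i+1}$. These characters are distinct, so the eigenspaces are lines. The character of $\omega_{M_k}$ is $(k,-k)\in(\Z/d\Z)^{2m}$.

Let $\tau$ act on $H^n(X_0,\Q)\otimes\C$ through the second factor. It preserves the primitive part and commutes with every $g^*$. So $\tau(\omega_{M_k})$ is an eigenvector of character $(uk,-uk)$, and it equals $\gamma_k\,\omega_{M_{\overline{uk}}}$ for some $\gamma_k\neq0$. Finally $\tau(\eta\cdot\omega_{M_k})=\eta\cdot\tau(\omega_{M_k})$, because $\eta$ and the intersection pairing are rational.
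\end{proof}

Complex conjugation is enough to find the shape of $\Lambda$. The first step below, the expansion of a $(d-1)$-th power, is as in \cite[Proposition 5.3]{Vil}.

\begin{prop}
\label{shape}
Let $\Lambda$ be a plane with $I(\Lambda)\subseteq J^\lambda$. For a suitable naming of the variables,
$$
\Lambda=\{x_1=a_1y_1,\ \ldots,\ x_m=a_my_m\}\qquad\text{with }a_1,\ldots,a_m\in\C^\times.
$$
\end{prop}

\begin{proof}
Write $\Lambda$ as a graph $x_i=\sum_ja_{ij}y_j$. These equations hold in $R^\lambda\simeq B$, where also $x_i^{d-1}=0$. The coefficient of $y_j^{d-2}y_l$ in this power gives $a_{ij}^{d-2}a_{il}=0$ for $j\neq l$. So each $x_i$ is a multiple of a single $y_j$.

Since $p_\lambda(M)\neq0$, Proposition \ref{galois} for complex conjugation ($u=-1$) shows that $M_{(d-1,\ldots,d-1)}=(x_1\cdots x_m)^{d-2}$ is non-zero in $R^\lambda$. Hence none of the multiples is zero, and no $y_j$ occurs twice, as $y_j^{2(d-2)}=0$.
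\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
With $\Lambda$ as in Proposition \ref{shape}, we must show that $a_j^d=-1$ for all $j$. Fix $\xi$ with $\xi^d=-1$, put $b_j:=a_j/\xi\neq0$, and let $\delta$ be the class of the plane $\{x_1=\xi y_1,\ldots,x_m=\xi y_m\}\subseteq X_0$.

We have $x_j=a_jy_j$ in $R^\lambda$, and $x_j=\xi y_j$ in $R^\delta$ by Proposition \ref{planes}. Both $p_\lambda(M)$ and $p_\delta(M)$ are non-zero by Proposition \ref{rigid}. So the quotients
$$
\rho(k):=\frac{p_\lambda(M_k)}{p_\delta(M_k)}=\frac{p_\lambda(M)}{p_\delta(M)}\prod_{j=1}^m b_j^{k_j-1}
$$
are defined and non-zero. For $\tau$ and $u$ as in Proposition \ref{galois}, the factor $\gamma_k$ cancels and $\tau(\rho(k))=\rho(\overline{uk})$. Apply this to two indices which differ only in the $j$-th entry, where they equal $s+1$ and $s$. Dividing, we get
\begin{equation}
\label{key}
\tau(b_j)=b_j^{\,\overline{us+u}-\overline{us}}\qquad\text{for }s=1,\ldots,d-2.
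\end{equation}

Since $d\neq1,2,3,4,6$, there is an integer $u$ prime to $d$ with $2\le u\le d-2$. Extend $\zeta_d\mapsto\zeta_d^u$ to an automorphism $\tau$ of $\C$. As $u\not\equiv\pm1$, each of the congruences $us\equiv1$ and $us\equiv-1\pmod d$ has a solution with $1\le s\le d-2$. The corresponding exponents in \eqref{key} are
$$
(u+1)-1=u\qquad\text{and}\qquad(u-1)-(d-1)=u-d.
$$
Therefore $b_j^u=b_j^{u-d}$. So $b_j^d=1$ and $a_j^d=-1$.
\end{proof}

\section{Final comments on the degrees 3, 4 and 6}
\label{secfinal}

Only the last paragraph of \S\ref{seccore} uses more than $d\ge2+\frac6n$. For $d=3,4,6$, formula \eqref{key} applied to the automorphisms fixing $\zeta_d$ gives $b_j\in\Q(\zeta_d)$, and applied to complex conjugation it gives $|b_j|=1$. These are the conditions of \cite[Theorem 1.1]{DV1}, where it is also shown that all such values occur.

Part (ii) of Theorem \ref{main} was extended to these degrees in \cite[Theorem 1.2]{DV1}, by computing Maclean's quadratic fundamental form. One can instead move the plane $\Lambda$ along $V_\lambda$, in the manner of \cite{Voi88}, as proposed at the end of \cite{Vil}. The following proposition can replace Theorem \ref{core} in our proof of (ii), which then holds for all $d\ge2+\frac6n$.

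\begin{prop}
Let $d\ge2+\frac6n$. If $V_\lambda$ itself has codimension $c$, then the plane $\Lambda$ of Proposition \ref{bound} lies in $X_0$.
\end{prop}

\begin{proof}
By Proposition \ref{bound}, $T_0V_\lambda$ has codimension $c$ and $V_\lambda$ is smooth. Write $\Lambda$ as in Proposition \ref{shape}. By symmetry it is enough to show that $a_1^d=-1$.

Let $\lambda(t)$ be the transport of $\lambda$ to $t\in V_\lambda$. Its periods and the spaces $J^{\lambda(t)}_d=T_tV_\lambda$ vary holomorphically. At $t=0$ the subspace $J^{\lambda(t)}_dS_{\sigma-1-d}$ has codimension $m$ in $S_{\sigma-1}$, by Proposition \ref{rigid}. By semicontinuity $\dim R^{\lambda(t)}_1=\dim R^{\lambda(t)}_{\sigma-1}\le m$ near $0$. The matrix with entries $p_{\lambda(t)}(y_iM/y_j)$ is invertible near $0$. So the $y_j$ are a basis of $R_1^{\lambda(t)}$, in which $x_1$ has holomorphic coordinates.

Let $G$ be a monomial of degree $d-1$ dividing $M/y_1$. Since $(x_1-a_1y_1)G\in T_0V_\lambda$, there is a curve $F_\varepsilon=F+\varepsilon(x_1-a_1y_1)G+O(\varepsilon^2)$ in $V_\lambda$. Modulo $J^{\lambda(\varepsilon)}$ we have $x_1\equiv a_1y_1+\varepsilon\ell+O(\varepsilon^2)$ for a linear form $\ell$ in the $y_j$. This ideal contains the partial derivatives of $F_\varepsilon$, so
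$$
0\equiv\frac{\partial F_\varepsilon}{\partial x_1}-a_1^{d-1}\frac{\partial F_\varepsilon}{\partial y_1}\equiv\varepsilon\Big((1+a_1^d)\,G+d(d-1)(a_1y_1)^{d-2}\ell\Big)+O(\varepsilon^2).
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we find that the expression in parentheses vanishes in $R^\lambda\simeq B$. As $G$ is a basis monomial of $B$ not divisible by $y_1^{d-2}$, we get $1+a_1^d=0$.
\end{proof}

\end{document}
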